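# Factorizations of Singer cycles in all finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis and Morales counted factorizations of an irreducible element of $\mathrm{GL}_n(q)$ by the fixed space dimensions of the factors. We solve this problem for every general linear, unitary, symplectic and orthogonal group that has irreducible elements, in every characteristic. One formula covers all four families, and its coefficients are explicit products for any number of factors. We also prescribe the determinants or spinor norms of the factors, and allow one further factor from an arbitrary conjugacy class.

## 1. Introduction

Let $G$ be a finite classical group acting on a space $V$ of dimension $n\ge2$, and put $\operatorname{fix}(g)=\dim\ker(g-1)$. A *reflection* is an element with $\operatorname{fix}(g)=n-1$; this includes transvections. Let $c\in G$ be *irreducible* (or *regular elliptic*), meaning that its characteristic polynomial is irreducible. Singer cycles are examples. We determine
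$$\mathcal F_c(x_1,\dots,x_k)=\sum_{u_1\cdots u_k=c}x_1^{\operatorname{fix}(u_1)}\cdots x_k^{\operatorname{fix}(u_k)}.$$

### 1.1 Previous results

For $\mathrm{GL}_n(q)$, Lewis, Reiner and Stanton [LRS] counted reflection factorizations of a Singer cycle, also with prescribed determinants. Huang, Lewis and Reiner [HLR] counted the factorizations whose fixed space codimensions sum to $n$.

Lewis and Morales [LM, Theorems 1.2 and 1.4] found all of $\mathcal F_c$ for $\mathrm{GL}_n(q)$. They expand $|G|^{1-k}\mathcal F_c$ in the basis $\prod_i (x_i;q^{-1})_{p_i}/(q;q)_{p_i}$. When all $p_i<n$, the coefficient is the alternating sum
$$\sum_{j}(-1)^jq^{\binom{j+1}2-kj}{n-1\brack j}_q\prod_{i=1}^k{n-1-j\brack p_i-j}_q\Big/{n-1\brack p_i}_q ,$$
which they evaluate for $k=2$ and in genus zero.

Lewis and Vinroot [LV] extended the count of *reflection* factorizations to the groups between $\mathrm{SL}_n(q)$ and $\mathrm{GL}_n(q)$, and between $\mathrm{SU}_n(q)$ and $\mathrm{GU}_n(q)$. I know of no earlier formula for $\mathcal F_c$ in the unitary family. In the symplectic and orthogonal families I know of none even for reflections.

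### 1.2 New results

The full classical groups with irreducible elements are the following [Hu]. Here $V=\mathbb F_Q^n$ and $N=|C_G(c)|$. The table also defines a set $\Xi$ of $n$ numbers and a constant $\kappa$.

| Type | $G$ | $n$ | $Q$ | $N$ | $\Xi$ | $\kappa$ |
|---|---|---|---|---|---|---|
| L | $\mathrm{GL}_n(q)$ | any | $q$ | $q^n-1$ | $1,q,\dots,q^{n-1}$ | $1$ |
| U | $\mathrm{GU}_n(q)$ | $2r+1$ | $q^2$ | $q^n+1$ | $1,-q,\dots,(-q)^{n-1}$ | $1$ |
| S | $\mathrm{Sp}_n(q)$ | $2r$ | $q$ | $q^r+1$ | $1,\pm q,\dots,\pm q^{r-1},q^r$ | $1/2$ |
| O | $\mathrm O^-_n(q)$ | $2r$ | $q$ | $q^r+1$ | $\pm1,\pm q,\dots,\pm q^{r-1}$ | $1/2$ |

Write $\rho=\max\Xi=Q^\nu$ and $\sigma=\sum_{\xi\in\Xi}\xi$. Put
$$P(y)=\prod_{\xi\in\Xi}(y-\xi),\qquad \Pi_w(y)=\prod_{i=0}^w(y-\rho Q^{-i}),\qquad (x)_w=\prod_{i=0}^{w-1}(x-Q^i).$$
Let $P_w$ be the quotient when $P$ is divided by $\Pi_w$ with remainder. Define $B_0=P$, and define $B_1,\dots,B_n$ by
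$$\sum_{m=1}^nB_m(x)\,y^{m-1}=\sum_{w=0}^{n-1}q^{\kappa w(n-1-w)}(x)_w\,P_w(y).\tag{1}$$
For $m\ge1$, the polynomial $B_m$ has degree $n-m$ and leading coefficient $q^{\kappa(m-1)(n-m)}$. So $B_0,\dots,B_n$ is a basis of the polynomials of degree at most $n$.

Define $h_j$ by $\sum_jh_jt^j=\prod_{\xi\in\Xi}(1-\xi t)^{-1}$, with $h_j=0$ for $j<0$. The $q$-binomial theorem gives product formulas:

- **L:** $h_j={n+j-1\brack n-1}_q$.
- **U:** $h_j={n+j-1\brack n-1}_{-q}$.
- **S:** $h_{2s}=\frac{q^{r+2s}-1}{q^r-1}{r+s-1\brack r-1}_{q^2}$ and $h_{2s+1}=(q^r+1){r+s\brack r}_{q^2}$.
- **O:** $h_{2s}={r+s-1\brack r-1}_{q^2}$ and $h_{2s+1}=0$.

For type S, write the series as $(1+t)(1+q^rt)/\prod_{i=0}^r(1-q^{2i}t^2)$.

For $\mathbf m\in\{0,\dots,n\}^k$, let $|\mathbf m|$ be the sum of the entries and $\ell(\mathbf m)$ the number of nonzero entries. Put $B_{\mathbf m}=\prod_iB_{m_i}(x_i)$.

**Theorem 1.** *In all four types, for every prime power $q$, every irreducible $c\in G$ and every $k\ge1$,*
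$$\mathcal F_c(x_1,\dots,x_k)=\sum_{\mathbf m\in\{0,\dots,n\}^k}N^{\ell(\mathbf m)-1}\,h_{|\mathbf m|-n}\,B_{\mathbf m}.$$

For the refinement, let $D:G\to A$ be a homomorphism to an abelian group with $D(C_G(c))=A$, and put $z=|A|$. Examples are the trivial map, the determinant in types L and U (possibly modulo a subgroup), and the spinor norm in type O for odd $q$.

Section 2.2 defines an explicit variety $X\subset\mathbb P^{n-1}$ with an action of $G$ and a Frobenius map $F$. For $m\geq1$, let $\Lambda_m(g)$ be the number of fixed points of $gF^m$ on $X$. We write $\sim$ for conjugacy in $G$, and $[\,\cdot\,]$ for the indicator of a statement.

**Theorem 2.** *Let $g\in G$ and $\alpha_1,\dots,\alpha_k\in A$ satisfy $\alpha_1\cdots\alpha_kD(g)=D(c)$. Then*
$$\sum_{\substack{u_1\cdots u_kg'=c\\ D(u_i)=\alpha_i,\ g'\sim g}}\ \prod_i x_i^{\operatorname{fix}(u_i)}=\sum_{\mathbf m}C_{\mathbf m}B_{\mathbf m}.$$
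*The sum on the right is over those $\mathbf m$ with $m_i>0$ whenever $\alpha_i\ne1$, and*
$$C_{\mathbf 0}=[g\sim c],\qquad C_{\mathbf m}=\frac{z\,(N/z)^{\ell(\mathbf m)}\,\Lambda_{|\mathbf m|}(g)}{|C_G(g)|}\quad(\mathbf m\ne\mathbf 0).$$
*For $g=1$ this gives $C_{\mathbf m}=(N/z)^{\ell(\mathbf m)-1}h_{|\mathbf m|-n}$. In type L, for every $g$,*
$$\Lambda_m(g)=\frac{q^{mn}}{q^m-1}\prod_p\prod_{i=0}^{e_p-1}\bigl(1-q^{(i-m)\deg p}\bigr),\tag{2}$$
*where $p$ runs over the monic irreducible polynomials and $e_p=\dim\ker p(g)/\deg p$.*

These results strengthen [LM] already for $\mathrm{GL}_n(q)$. The coefficients become products for all $k$, determinants can be prescribed, and one factor can have any prescribed conjugacy class. In types U, S and O, we leave $\Lambda_m(g)$ as a point count for general $g$.

**Corollary 3.**

(a) *If $m_1,\dots,m_k\ge1$ sum to $n$, the number of factorizations $c=u_1\cdots u_k$ with $\operatorname{fix}(u_i)=n-m_i$ is $N^{k-1}q^{\kappa\sum_i(m_i-1)(n-m_i)}$.*

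(b) *If $D(c)=1$, the number of factorizations of $c$ into $k$ reflections from $\ker D$ is*
$$\sum_{i=0}^{k-n}\binom ki(-\sigma)^i(N/z)^{k-i-1}h_{k-i-n}.$$

(c) *In $\mathrm{Sp}_{2r}(q)$, the element $c$ has $(q^r+1)^{2r-1}$ factorizations into $2r$ transvections. In $\mathrm O^-_{2r}(q)$, it has $(q^r+1)^{2s-1}{s-1\brack r-1}_{q^2}$ factorizations into $2s$ reflections.*

Type L of (a) is the formula of [HLR]. Types L and U of (b) give the formula of [LV].

As a check, take $\mathrm O_4^-(2)\cong\mathfrak S_5$, where reflections are transpositions and $c$ is a $5$-cycle. Part (c) gives the classical counts $125$ and $15625$ for four and six transpositions.

### 1.3 Method

By Frobenius's formula, we need the polynomials
$$f_\chi(x)=\frac1{\chi(1)}\sum_{g\in G}x^{\operatorname{fix}(g)}\chi(g)$$
for the irreducible characters with $\chi(c)\ne0$. Each $f_\chi$ is monic of degree $n$.

The main new step is Proposition 5. For $1\le m<n$, if $g$ is weighted by $\Lambda_m(g)$, then $\operatorname{fix}(g)$ is distributed as the corank of a random $m\times m$ matrix. Depending on the type, this matrix is arbitrary, skew-Hermitian, symmetric or alternating. This gives linear equations for the $f_\chi$ with $\chi$ unipotent. Section 4 treats the other characters, and Section 5 solves the equations.

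## 2. Background

### 2.1 Deligne–Lusztig theory

In type O, let $G^\circ$ be the kernel of the linear character $\operatorname{sgn}(g)=(-1)^{\operatorname{fix}(g)}$. In the other types let $G^\circ=G$. Then $G^\circ$ is the group of rational points of a connected reductive group $\mathbf G$.

The centralizer $T=C_G(c)$ is the group of rational points of a Coxeter torus $\mathbf T\subset\mathbf G$. Every element of $G$ with the same characteristic polynomial as $c$ is conjugate to $c$ (see [Hu, Wa]).

Call an irreducible character of $G$ *unipotent* if its constituents on $G^\circ$ are unipotent. We use three standard facts about connected reductive groups, all valid for every $q$.

**(F1)** For a character $\chi$ of $G^\circ$, we have $\chi(c)=\sum_{\theta\in\operatorname{Irr}T}\theta(c)\langle\chi,R_{\mathbf T}\theta\rangle$ [DL, 7.6].

**(F2)** The irreducible characters are partitioned into Lusztig series, indexed by semisimple classes of the dual group. Lusztig induction from a rational Levi subgroup maps the series of $s$ into the span of the series of $s$ [GM, §2.6 and Prop. 3.3.20]. In particular, $R_{\mathbf T}\theta$ has no unipotent constituent if $\theta\neq1$, and Lusztig restriction preserves the span of the unipotent characters.

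**(F3)** If a rational Levi subgroup $\mathbf L$ contains the connected centralizer of the semisimple part of $g$, then $\Psi(g)=({}^*R_{\mathbf L}\Psi)(g)$ for every class function $\Psi$. This is a case of the character formula [DM, Prop. 12.2].

### 2.2 The Coxeter variety

Let $\bar{\mathbb F}$ be an algebraic closure of $\mathbb F_q$. Let $\phi$ be the coordinatewise $q$th power on $\bar{\mathbb F}^n$. Write $Q=q^\delta$ and $F=\phi^\delta$.

In type L, let $\hat X$ be the set of $v\in\bar{\mathbb F}^n$ such that $v,Fv,\dots,F^{n-1}v$ is a basis.

In the other types we use a bilinear form $b$ on $\bar{\mathbb F}^n$:

- In type U, $b$ is the dot product, and $G$ preserves the Hermitian form $b(v,\phi v')$.
- In type S, $b$ is the symplectic form.
- In type O, $b$ is the polar form of the quadratic form $\mathsf q$.

Put $d=\delta n/2$, $I=d+\delta\mathbb Z$ and $\mu_i=\mu_i(v)=b(v,\phi^iv)$. For $i\in I$, the function $\mu_i$ is $G$-invariant. Also $\mu_{-i}=\eta\mu_i^{q^{-i}}$, where $\eta=-1$ in type S and $\eta=1$ otherwise. Define $\hat X$ by
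$$\mu_i=0\ \ (i\in I,\ |i|<d),\qquad \mu_d\ne0,\qquad\text{and }\mathsf q(v)=0\text{ in type O}.\tag{3}$$

Here too $v,Fv,\dots,F^{n-1}v$ is a basis for every $v\in\hat X$. To see this, take the $n\times n$ matrix with entries $b(\phi^iv,\phi^jv)=\mu_{j-i}^{q^i}$, where $i\in\delta\mathbb Z$, $j\in I$ and $0\le i,j<2d$. Its entries vanish for $|i-j|<d$ and are nonzero for $|i-j|=d$. So it is block antidiagonal with two invertible triangular blocks.

Let $X=\hat X/\bar{\mathbb F}^\times$. This is the usual model of the Deligne–Lusztig variety of a Coxeter element $s_1\cdots s_\nu$, as we now recall. That variety consists of the flags that are turned into their Frobenius image by changing members $1,\dots,\nu$ in order. This forces the lower members to be $V_i=\langle v,Fv,\dots,F^{i-1}v\rangle$. The flags that occur are as follows.

- **L:** $V_1\subset\dots\subset V_n$.
- **U:** $V_1\subset\dots\subset V_{r+1}=(\phi V_r)^\perp\subset\dots\subset(\phi V_1)^\perp$. The twisted Frobenius is $W\mapsto(\phi W)^\perp$, and its square is $F$. We have $\mu_d\neq0$ because $V_{r+1}$ is too large to be orthogonal to $\phi V_{r+1}$.
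- **S, O:** $V_r$ is maximal totally singular and $FV_r\ne V_r$, that is, $\mu_d\neq0$. In type O, $V_r$ lies in a prescribed one of the two families.

These are the conditions defining $\hat X$. So $X$ is the Coxeter variety in types L, U and S. In type O it is a disjoint union of two Coxeter varieties of $\mathbf G$, which are interchanged by $F$ and by $G\setminus G^\circ$.

**Lusztig's theorem** [Lu, Theorem 6.1 and (7.3)]. *The map $F$ acts semisimply on $\bigoplus_iH^i_c(X)$, and its set of eigenvalues is $\Xi$. The $\xi$-eigenspace lies in a single degree $i(\xi)$ and affords an irreducible character $\chi_\xi$ of $G$. These characters are distinct, and $\chi_\rho=1$ lies in the top degree.*

In type O, Lusztig's statement concerns one component. There $F^2$ has eigenvalues $q^{2i}$ for $0\le i<r$, and the eigenspaces $M_i$ are distinct irreducible $G^\circ$-modules. (For $r=1,2$ the component is a point or $\mathbb P^1\setminus\mathbb P^1(\mathbb F_{q^2})$.) On $X$, the space $M_i\oplus FM_i$ splits into the $\pm q^i$-eigenspaces of $F$, and each is a $G$-module extending $M_i$. The operator equal to $+1$ on one component and $-1$ on the other anticommutes with $F$ and with $G\setminus G^\circ$. Hence $\chi_{-\xi}=\chi_\xi\operatorname{sgn}\neq\chi_\xi$, which gives the statement above.

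Put $\epsilon_\xi=(-1)^{i(\xi)}$. We take $\chi_\xi(g)$ to be the trace of $g^*$, so the trace formula reads
$$\Lambda_m(g)=\sum_{\xi\in\Xi}\epsilon_\xi\,\xi^m\chi_\xi(g)\qquad(m\ge1).\tag{4}$$
The alternating sum of the cohomology of a Coxeter variety is $R_{\mathbf T}1$. So by (F1) and (F2), the $\chi_\xi$ are the only unipotent characters not vanishing at $c$, and $\chi_\xi(c)=\epsilon_\xi$.

We also need their degrees, which are in [Lu] and can be recovered as follows. The basis property gives $\Lambda_m(1)=0$ for $1\le m<n$. Lagrange interpolation gives $\sum_\xi\xi^{m-1}/P'(\xi)=h_{m-n}$ for $m\ge1$. By (4) and Vandermonde's determinant, $\epsilon_\xi\chi_\xi(1)$ is therefore proportional to $1/(\xi P'(\xi))$. The usual order formulas give $|G|=N\rho P'(\rho)$ in each type, and $\chi_\rho=1$. Hence
$$\epsilon_\xi\chi_\xi(1)=\frac{|G|}{N\xi P'(\xi)},\qquad \Lambda_m(1)=\frac{|G|}N\,h_{m-n}.\tag{5}$$

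## 3. Fixed spaces and random forms

The link between classical groups and self-adjoint additive polynomials appears in Elkies [El]. In type S, a version of Lemma 4 is used by Hayata and Tsushima [HT] for a different counting problem. Writing forms as traces of additive polynomials is standard in coding theory [DG].

Work in the twisted ring $\bar{\mathbb F}[\tau^{\pm1}]$, where $\tau a=a^q\tau$. It has the anti-involution $(a\tau^i)^*=\tau^{-i}a$. It acts on scalars and vectors, with $\tau$ acting as $\phi$. Define a set $\mathcal E$ as follows.

- In type L, $\mathcal E$ consists of the elements $\tau^n+a_{n-1}\tau^{n-1}+\dots+a_0$ with $a_0\ne0$.
- Otherwise, $\mathcal E$ consists of the elements $E=\sum_{i\in I,\,|i|\le d}a_i\tau^i$ with $a_d\ne0$ and $E^*=-\eta E$. In type O we also require $a_0=0$.

In every type there are $\nu+1$ free coefficients, one of which must be nonzero. So the subset $\mathcal E_m$ with coefficients in $\mathbb F_{Q^m}$ has $(Q^m-1)\rho^m$ elements.

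**Lemma 4.** *There is a map $\hat X\to\mathcal E$, $v\mapsto E_v$, such that:*

1. *$E_vv=0$;*
2. *$E_{Fv}$ is obtained from $E_v$ by raising the coefficients to the power $Q$;*
3. *$E_v=E_{v'}$ if and only if $v'\in Gv$.*

*Proof.* In type L, let $E_v$ be the monic linear relation among $v,Fv,\dots,F^nv$.

In the other types, the $n+1$ vectors $\phi^iv$ with $i\in I$, $|i|\le d$ satisfy a relation $Ev=0$. Any $n$ consecutive ones form a basis, so $E$ is unique up to a left scalar and $a_{\pm d}\ne0$. Define $E_v=E$ by the normalization $a_{-d}\,\mu_d^{q^{-d}}=1$.

To show that $E\in\mathcal E$, consider the twisted Laurent series
$$M_+=\sum_{i\in I,\ i\ge d}\mu_i\tau^i,\qquad M_-=\sum_{i\in I,\ i\le-d}\mu_i\tau^i .$$
They satisfy $M_+^*=\eta M_-$. For $j\in\delta\mathbb Z$, the coefficient of $\tau^j$ in $EM_++EM_-$ is
$$\sum_ia_i\mu_{j-i}^{q^i}=b(Ev,\phi^jv)=0.$$
The series $EM_+$ has only nonnegative powers of $\tau$ and constant term $1$. The series $EM_-$ has only nonpositive powers. Therefore
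$$EM_+=1,\qquad EM_-=-1.$$
Applying $*$ to the first equation gives $M_-E^*=\eta$. Hence $\eta E=EM_-E^*=-E^*$.

In type O, the vectors $v_+=\sum_{i>0}a_i\phi^iv$ and $v_-=\sum_{i<0}a_i\phi^iv$ are singular by (3). So
$$0=\mathsf q(v_-)=\mathsf q(a_0v+v_+)=a_0a_d\mu_d,$$
and $a_0=0$. Thus $E\in\mathcal E$.

Properties 1 and 2, and the equality $E_{gv}=E_v$ for $g\in G$, follow from the construction.

Suppose finally that $E_v=E_{v'}$. Define a linear map $g$ by $gF^iv=F^iv'$ for $0\le i<n$. The common relation gives the same equality for $i=n$. So $g$ commutes with $F$, and $g\in\mathrm{GL}_n(Q)$. Outside type L, the equation $M_+=E^{-1}$ shows that $\mu_i(v)=\mu_i(v')$ for all $i\in I$. In type O, both bases also consist of singular vectors. So $g$ preserves the defining form, and $g\in G$. ∎

For $0\le m\le n-1$, put
$$S_m(x)=\sum_{w=0}^mq^{\kappa w(n-1-w)}(\rho Q^{-w})^{m-w}{m\brack w}_Q(x)_w .$$

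**Proposition 5.** *For $1\le m\le n-1$,*
$$\frac1{|G|}\sum_{g\in G}\Lambda_m(g)\,x^{\operatorname{fix}(g)}=S_m(x).$$

*Proof.* Put $K=\mathbb F_{Q^m}$.

*Step 1: from group elements to additive polynomials.* Consider the pairs $(g,v)\in G\times\hat X$ with $gF^mv=v$. Each fixed point of $gF^m$ on $X$ has exactly $Q^m-1$ such lifts $v$. By (4) and $\chi_\rho=1$, the number of pairs is
$$(Q^m-1)|G|\rho^m=|G|\,|\mathcal E_m|.$$

For each pair, Lemma 4 gives $E_v\in\mathcal E_m$. The vector $v$ determines $g$, by the basis property. The polynomial $E_v$ determines the orbit $Gv$. So each $E\in\mathcal E_m$ arises from at most $|G|$ pairs, and by the count it arises from exactly $|G|$.

The coordinates of $v$ are linearly independent over $\mathbb F_Q$ and are zeros of $E_v$. Since $E_v$ has at most $Q^n$ zeros in $\bar{\mathbb F}$, the map $\lambda\mapsto\lambda(v)$ is an isomorphism from $V^*$ onto the space of zeros. Moreover $\lambda(v)^{Q^m}=\lambda(g^{-1}v)$. So $\lambda(v)\in K$ exactly when $g$ fixes $\lambda$. This proves $\operatorname{fix}(g)=\dim_{\mathbb F_Q}\ker(E_v|_K)$. Consequently
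$$\frac1{|G|}\sum_g\Lambda_m(g)x^{\operatorname{fix}(g)}=\frac{\rho^m}{|\mathcal E_m|}\sum_{E\in\mathcal E_m}x^{\dim\ker(E|_K)}.\tag{6}$$

*Step 2: from additive polynomials to forms.* Define
$$\beta_E(t,t')=\operatorname{Tr}_{K/\mathbb F_Q}\bigl(t\,E(t')\bigr)\qquad(t,t'\in K).$$
This form is bilinear, or sesquilinear in type U. Its right radical is $\ker(E|_K)$. Checking on monomials gives $\beta_{E^*}=\beta_E^\dagger$, where $\beta^\dagger(t,t')=\beta(t',t)^q$.

Let $\mathcal M_m$ be the additive group of all bilinear, skew-Hermitian, symmetric or alternating forms on $K$, in types L, U, S and O respectively. Then $\beta_E\in\mathcal M_m$ for $E\in\mathcal E_m$. In type O this uses $a_0=0$, which gives $E=C-C^*$ with $C=\sum_{i>0}a_i\tau^i$.

We claim that $\beta_E$ is uniformly distributed on $\mathcal M_m$. Let $\mathcal E'$ be the additive group defined like $\mathcal E_m$, but with both extreme coefficients equal to zero. Then $\mathcal E_m$ is a union of cosets of $\mathcal E'$. So it suffices to show that $\mathcal E'$ maps onto $\mathcal M_m$.

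There are $n-1\ge m$ consecutive non-extreme exponents. By linear independence of field automorphisms and counting, every bilinear (in type U, sesquilinear) form on $K$ equals $\beta_C$ for some $C$ supported on these exponents. The claim now follows type by type.

- In type L there is nothing more to prove.
- In types U and O, every element of $\mathcal M_m$ has the form $\beta_C-\beta_C^\dagger=\beta_{C-C^*}$.
- In type S with $q$ odd, every symmetric form is $\beta_{C+C^*}$.
- In type S with $q$ even, let $\beta$ be symmetric. The map $t^2\mapsto\beta(t,t)$ is $\mathbb F_q$-linear, so $\beta(t,t)=\operatorname{Tr}(at^2)$ for some $a\in K$. Then $\beta-\beta_a$ is alternating, so $\beta=\beta_{a+C+C^*}$ for some $C$.

*Step 3: the corank of a random form.* A subspace of dimension $w$ lies in the right radical of a uniform element of $\mathcal M_m$ with probability $Q^{-w(m-w)}/|\mathcal M_w|$. In the four types,
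$$|\mathcal M_w|=q^{w^2},\quad q^{w^2},\quad q^{w(w+1)/2},\quad q^{w(w-1)/2}.$$
In each case $\rho^w/|\mathcal M_w|=q^{\kappa w(n-1-w)}$. Now apply the identity $x^s=\sum_w{s\brack w}_Q(x)_w$, with $s$ the dimension of the radical. The right side of (6) becomes
$$\rho^m\sum_w{m\brack w}_Q\frac{Q^{-w(m-w)}}{|\mathcal M_w|}(x)_w=S_m(x).\qquad∎$$

## 4. The non-unipotent characters

Let $\mathcal N$ be the set of non-unipotent irreducible characters $\chi$ of $G$ with $\chi(c)\ne0$.

Consider the stabilizer in $G^\circ$ of a hyperplane (type L) or of a singular line (other types). It is a parabolic subgroup $U\rtimes(\mathrm{GL}_1(Q)\times G')$. Put $H=U\rtimes\mathrm{GL}_1(Q)$. In type L, the group $H$ fixes the hyperplane pointwise. Otherwise, if the line is $\langle v\rangle$, then $H$ acts trivially on $v^\perp/\langle v\rangle$.

**Lemma 6.** *A representation with character $\chi\in\mathcal N$ has no nonzero $H$-fixed vector.*

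*Proof.* By (F1) and (F2), a constituent of $\chi|_{G^\circ}$ lies in the series of some $s\ne1$ in the dual Coxeter torus. The dual group is $\mathrm{GL}_n$ in types L and U, $\mathrm{SO}_{n+1}$ in type S, and $\mathrm{SO}_n$ in type O.

Frobenius permutes the $n$ nonzero weights of the dual Coxeter torus on the natural module transitively, up to sign. Their values at $s$ therefore all have the form $\zeta^{\pm q^i}$ for a single $\zeta$. Since $s\ne1$, none of these values is $1$. So $s$ has no eigenvalue $1$, apart from the single forced one in type S.

On the other hand, $\operatorname{Ind}_H^{G^\circ}1$ is Harish-Chandra induced from $1\otimes\mathrm{reg}_{G'}$. By (F2), its constituents lie in series of elements $(1,s')$ of the dual Levi subgroup. Such an element has eigenvalue $1$, with multiplicity at least $3$ in type S. So it is not conjugate to $s$.

Finally, $\operatorname{Ind}_H^{G^\circ}1$ is $G$-invariant and the constituents of $\chi|_{G^\circ}$ are $G$-conjugate. So none of them occurs in it. ∎

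Put $\gamma=q$ in types U and S, and $\gamma=1$ in type O. For $0\le j\le n$, define
$$\Theta_j(x)=\prod_{i=0}^{j-1}(x-Q^i)\prod_{i=0}^{n-j-1}(x+\gamma Q^i).$$
Then $P=\Theta_{r+1}$ in types U and S, and $P=\Theta_r$ in type O.

**Proposition 7.** *In type L, $f_\chi=P$ for all $\chi\in\mathcal N$. In the other types there is an index $j$, independent of $\chi\in\mathcal N$, such that*

- *$f_\chi=\Theta_j$ in types U and S;*
- *$\{f_\chi,f_{\chi\operatorname{sgn}}\}=\{\Theta_j,\Theta_{n-j}\}$ in type O.*

*Proof.* In type L, the function $q^{i\operatorname{fix}(g)}$ is the permutation character of $V^i$. For $0\le i<n$, every point stabilizer contains a conjugate of $H$. So $f_\chi(q^i)=0$ by Lemma 6, and $f_\chi=P$.

For the other types we use the doubling construction of Piatetski-Shapiro and Rallis [GPR]. See [GZ, YZ] for the related gamma factors over finite fields.

*Step 1: the dual polar graph.* Give $V\oplus V$ the difference of the forms on the two summands. Let $\mathcal Y$ be its set of totally singular $n$-dimensional subspaces. Let $A_i$ be the adjacency operator on $\mathbb C[\mathcal Y]$ of the relation $\dim(L\cap L')=n-i$.

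Write $[i]_Q=(Q^i-1)/(Q-1)$. By [BCN, Theorem 9.4.3],
$$A_1A_i=\gamma Q^{i-1}[n-i+1]_QA_{i-1}+(\gamma-1)[i]_QA_i+[i+1]_QA_{i+1},$$
and $A_1$ has eigenspaces $W_0,\dots,W_n$ with eigenvalues $\gamma[n-j]_Q-[j]_Q$.

Let $p(t)$ be the eigenvalue of $\sum_it^iA_i$ on $W_j$. The recurrence becomes
$$(1-t)(1+\gamma t)\,p(Qt)=(1-Q^jt)(1+\gamma Q^{n-j}t)\,p(t).$$
Its unique solution with $p(0)=1$ is $p(t)=t^n\Theta_j(1/t)$. So the operator with matrix entries $x^{\dim(L\cap L')}$ acts on $W_j$ as $\Theta_j(x)$.

*Step 2: each $f_\chi$ is some $\Theta_j$.* Embed $G$ in $\mathcal Y$ by sending $g$ to its graph. Any $L\in\mathcal Y$ that is not a graph contains a vector $(0,v)$ with $v\ne0$ singular. Then $L\subset V\oplus v^\perp$, so $L$ is stabilized by $1\times H$, where $H$ belongs to the line $\langle v\rangle$.

Let $\chi\in\mathcal N$. By Lemma 6, the $\chi$-isotypic part of $\mathbb C[\mathcal Y]$ under $1\times G$ lies in $\mathbb C[G]$. It is therefore the irreducible $G\times G$-module $\bar\chi\otimes\chi$. So it lies in a single eigenspace $W_{j(\chi)}$.

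The graphs of $g$ and $g'$ meet in dimension $\operatorname{fix}(g'g^{-1})$. So the operator of Step 1, followed by projection to $\mathbb C[G]$, acts on $\mathbb C[G]$ as multiplication by $\sum_gx^{\operatorname{fix}(g)}g$. Hence $f_\chi=\Theta_{j(\chi)}$.

In type O we also have $f_{\chi\operatorname{sgn}}(x)=f_\chi(-x)$, so $j(\chi\operatorname{sgn})=n-j(\chi)$.

*Step 3: the index does not depend on $\chi$.* Let $\Psi_j$ be the character of $W_j$. In the connected isometry group of $V\oplus V$, the stabilizers of points of $\mathcal Y$ are parabolic. So on that group $\Psi_j$ is a sum of unipotent characters. The centralizer there of the torus $\mathbf T\times1$ is the rational Levi subgroup $\mathbf T\times\mathbf G$.

If $g\in G^\circ$ and $g\not\sim c$, then $g$ and $c$ have coprime characteristic polynomials. So (F3) applies to $(c,g)$ and this Levi subgroup. Unipotent characters of $T\times G^\circ$ are trivial on $T$. By (F2) we obtain
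$$\Psi_j(c,g)=\Upsilon_j(g)+d_j\,[g\sim c]\qquad(g\in G^\circ),$$
where $\Upsilon_j$ is a linear combination of unipotent characters of $G^\circ$ and $d_j$ is a constant. In type O, we first average $\Upsilon_j$ over $G$-conjugation.

Multiply by $\overline{\chi(g)}/|G|$, with $\chi\in\mathcal N$, and sum over $g\in G^\circ$. The right side gives $d_j\overline{\chi(c)}/N$.

In types U and S, the left side gives $[j=j(\chi)]\,\overline{\chi(c)}$, by Step 2. In type O, the indicator of $G^\circ$ is $(1+\operatorname{sgn})/2$, so the left side gives
$$\tfrac12\bigl([j=j(\chi)]+[j=n-j(\chi)]\bigr)\overline{\chi(c)}.$$
Cancel $\overline{\chi(c)}\neq0$. Since $d_j$ does not depend on $\chi$, the proposition follows. ∎

## 5. The eigenvalues

Put
$$f(x,y)=B_0(x)+N\sum_{m=1}^nB_m(x)\,y^m .$$

**Theorem 8.** *For $\xi\in\Xi$ we have $f_{\chi_\xi}(x)=f(x,\xi)$. For $\chi\in\mathcal N$ we have $f_\chi(x)=f(x,0)=P(x)$.*

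In type L this is equivalent to [LM, Prop. 3.1].

*Proof.* Write $f_\xi=f_{\chi_\xi}$. With $j$ as in Proposition 7, put $f_0=P$ in type L, $f_0=\Theta_j$ in types U and S, and $f_0=\frac12(\Theta_j+\Theta_{n-j})$ in type O.

For a function $\varphi$ on $\Xi\cup\{0\}$, define the divided difference
$$\mathcal L(\varphi)=\frac{\varphi(0)}{P(0)}+\sum_{\xi\in\Xi}\frac{\varphi(\xi)}{\xi P'(\xi)}.$$
If $\varphi$ is a polynomial in $y$, then $\mathcal L(\varphi)$ is the coefficient of $y^{-1}$ in the expansion of $\varphi(y)/(yP(y))$ at infinity. In particular, $\mathcal L(y^m)=0$ for $0\le m<n$.

*Step 1: equations for the true eigenvalues.* We claim that
$$\mathcal L\bigl(y^mf_y(x)\bigr)=N\,S_m(x)\qquad(0\le m\le n-1).\tag{7}$$
For $m\ge1$, this is Proposition 5 combined with (4) and (5).

For $m=0$, column orthogonality, (5) and $\mathcal L(1)=0$ give
$$\sum_{\chi\in\mathcal N}\chi(1)\overline{\chi(c)}=-\sum_{\xi\in\Xi}\epsilon_\xi\chi_\xi(1)=\frac{|G|}{NP(0)}.$$
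Since $\operatorname{fix}(c)=0$, Fourier inversion and Proposition 7 now give
$$1=\frac1{|G|}\sum_\chi\chi(1)\overline{\chi(c)}f_\chi(x)=\frac1N\mathcal L\bigl(f_y(x)\bigr).$$
In type O we used that $\chi\mapsto\chi\operatorname{sgn}$ preserves both $\mathcal N$ and $\chi(1)\overline{\chi(c)}$. This proves (7).

*Step 2: the polynomial $f(x,y)$ satisfies the same equations.* The remainder of $P$ modulo $\Pi_w$ has degree at most $w$. Hence $P_w/P=1/\Pi_w+O(y^{-n-1})$ at infinity. For $0\le m\le n-1$, it follows that $\mathcal L(y^{m+1}P_w)$ is the coefficient of $y^{-1}$ in $y^m/\Pi_w(y)$. By the $q$-binomial theorem,
$$\mathcal L(y^{m+1}P_w)=(\rho Q^{-w})^{m-w}{m\brack w}_Q .$$
By (1), we get $\mathcal L(y^mf(x,y))=NS_m(x)$.

The $n$ equations $\mathcal L(y^m\varphi)=0$, $0\le m<n$, are independent conditions on the $n+1$ values of $\varphi$. So their solutions are exactly the constants. Therefore
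$$f_\xi(x)-f(x,\xi)=f_0(x)-P(x)\qquad(\xi\in\Xi).\tag{8}$$
This finishes type L. It remains to show that $j=r+1$ in types U and S, and $j=r$ in type O.

*Step 3: types U and S.* Take $\xi=\rho$ in (8) and compare coefficients of $x^{n-1}$. In $f(x,\rho)$ the coefficient is $N\rho-\sigma$. In $f_\rho(x)$ it is the number of reflections in $G$.

In type S this number is $q^n-1=N\rho-\sigma$. In type U there are $q$ reflections for each nonsingular line and $q-1$ for each singular line. Their number is
$$q\,\frac{q^{2n}-1}{q^2-1}-\frac{(q^n+1)(q^{n-1}-1)}{q^2-1}=(q^n+1)\Bigl(q^{n-1}-\frac1{q+1}\Bigr)=N\rho-\sigma .$$
So $\Theta_j$ and $P=\Theta_{r+1}$ have the same coefficient of $x^{n-1}$. That coefficient is $\gamma[n-j]_Q-[j]_Q$, which is strictly decreasing in $j$. Hence $j=r+1$.

*Step 4: type O.* Take $\xi=-\rho$ and $x=\rho=q^{r-1}$ in (8). Here $\chi_{-\rho}=\operatorname{sgn}$.

The orthogonal complement of any $r-1$ vectors has dimension at least $r+1$, so it contains a nonsingular vector. Thus every point of $V^{r-1}$ is fixed by a reflection. So $\operatorname{sgn}$ does not occur in the permutation character of $V^{r-1}$, which means $f_{-\rho}(\rho)=0$.

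Also $f(\rho,-\rho)=0$. Indeed $P(\rho)=0$, and $(\rho)_w=0$ for $w\ge r$. For $w<r$, the polynomial $\Pi_w$ divides $P$ and has only positive roots, so $P_w(-\rho)=0$.

Hence $\Theta_j(\rho)+\Theta_{n-j}(\rho)=0$. But $\Theta_i(\rho)$ is positive for $i<r$ and zero for $i\ge r$. So $j\ge r$ and $n-j\ge r$, that is, $j=r$. ∎

**Example.** For $\mathrm O_4^-(2)\cong\mathfrak S_5$, formula (1) gives $B_1=x^3-3x$, $B_2=2x^2-3$, $B_3=2x$ and $B_4=1$. Then
$$f(x,2)=(x+1)(x+2)(x+3)(x+4),\qquad f(x,1)=(x-1)(x+1)(x+2)(x+3).$$
These are the content polynomials of the partitions $(5)$ and $(4,1)$, divided by $x$, as they must be.

## 6. Proofs of the main results

**Proof of Theorem 2.** View each character $\psi$ of $A$ as a linear character of $G$. Its order divides $N$, so it is trivial on unipotent elements. The character formula [DL, 4.2] then gives $\psi\cdot R_{\mathbf T}1=R_{\mathbf T}(\psi|_T)$.

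If $\psi\neq1$ then $\psi|_T\ne1$, so $\chi_\xi\psi\in\mathcal N$ by (F2). In particular, the $nz$ characters $\chi_\xi\psi$ are distinct.

The central element $\sum_{D(u)=\alpha}x^{\operatorname{fix}(u)}u$ acts on the representation with character $\chi$ by the scalar
$$f_{\chi,\alpha}(x)=\frac1z\sum_{\psi}\overline{\psi(\alpha)}\,f_{\chi\psi}(x).$$
Suppose $\chi(c)\ne0$. If $\chi=\chi_\xi\psi$, then Theorem 8 gives
$$f_{\chi,\alpha}(x)=[\alpha=1]\,B_0(x)+\psi(\alpha)\frac Nz\sum_{m=1}^n\xi^mB_m(x).$$
If $\chi$ is not of this form, it gives $f_{\chi,\alpha}(x)=[\alpha=1]B_0(x)$.

By Frobenius's formula, the generating function in Theorem 2 equals
$$\frac1{|C_G(g)|}\sum_\chi\overline{\chi(c)}\,\chi(g)\prod_{i=1}^kf_{\chi,\alpha_i}(x_i).$$
Extract the coefficient of $B_{\mathbf m}$. It vanishes unless $\alpha_i=1$ whenever $m_i=0$, so assume this.

For $\mathbf m=\mathbf 0$, the coefficient is $[g\sim c]$ by column orthogonality. For $\mathbf m\ne\mathbf 0$, only the characters $\chi_\xi\psi$ contribute, and the coefficient is
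$$\frac{(N/z)^{\ell(\mathbf m)}}{|C_G(g)|}\;\sum_\psi\psi\bigl(\alpha_1\cdots\alpha_kD(g)D(c)^{-1}\bigr)\;\sum_{\xi\in\Xi}\epsilon_\xi\,\xi^{|\mathbf m|}\chi_\xi(g).$$
The first sum is $z$. The second is $\Lambda_{|\mathbf m|}(g)$ by (4). This proves the formula for $C_{\mathbf m}$, and its value for $g=1$ follows from (5).

It remains to prove (2). Let $W\subset V$ be a $g$-stable subspace. By Lang's theorem, $gF^mv=v$ has $q^{m\dim W}$ solutions in $W\otimes\bar{\mathbb F}$. For any solution $v$, the vectors $F^iv$ span a rational $g$-stable subspace. This subspace is the whole space exactly when $v\in\hat X$.

We apply Möbius inversion in the lattice of $g$-stable subspaces. The Möbius function of the interval $[W,V]$ vanishes unless $V/W$ is semisimple. If $V/W\cong\bigoplus_p(\mathbb F_q[t]/p)^{j_p}$, it equals $\prod_p(-1)^{j_p}q_p^{\binom{j_p}2}$, where $q_p=q^{\deg p}$. There are $\prod_p{e_p\brack j_p}_{q_p}$ such subspaces $W$. Hence
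$$(q^m-1)\Lambda_m(g)=q^{mn}\prod_p\sum_j(-1)^jq_p^{\binom j2-mj}{e_p\brack j}_{q_p}.$$
The $q$-binomial theorem turns this into (2). ∎

**Proof of Theorem 1.** Take $A$ trivial and $g=1$ in Theorem 2. ∎

**Proof of Corollary 3.** For (a), a term $B_{\mathbf m'}$ of Theorem 1 contributes to $\prod_ix_i^{n-m_i}$ only if $m_i'\le m_i$ for all $i$ and $|\mathbf m'|\ge n$. This forces $\mathbf m'=\mathbf m$, and the leading coefficients of the $B_m$ give the result.

For (b), the coefficient of $x^{n-1}$ is $-\sigma$ in $B_0$, is $1$ in $B_1$, and is $0$ in every other $B_m$. Apply Theorem 2 with $g=1$ and all $\alpha_i=1$, and group the terms by the number $i$ of zero entries of $\mathbf m$.

Part (c) is (b) with $z=1$, taking $k=n$ in type S and using $\sigma=0$ in type O. ∎
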